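\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbf{R}}
\def\E{\mathbf{E}}
\def\1{\mathbf{1}}
\def\be{\beta}
\def\de{\delta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\om{\omega}
\def\pa{\partial}
\DeclareMathOperator{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}

\begin{document}
\title{On Caputo-type operators and interrupted Markov processes
in arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolokoltsov's multidimensional Caputo operator arises when each jump of a
Markov process is stopped at the point where it would leave a convex domain.
It is known to generate a Feller process in a half-space or a band, for orders
below one and under symmetry and smoothness assumptions. We construct the
process and prove its uniqueness in every convex domain, with no assumption on
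the boundary. The kernel is elliptic and Lipschitz in the position, and may be
non-symmetric and of mixed or variable order below one. For mixtures of
isotropic stable kernels in bounded convex domains we cover all orders in
$(0,2)$, and we identify the stationary law of the interrupted stable process
as a Riesz equilibrium measure. Two examples in a quadrant show that
ellipticity cannot be omitted below order one and does not suffice above it.
\end{abstract}

\section{Introduction}

Background on the probabilistic approach to fractional equations can be found
in the survey \cite{Ko19}, on Feller semigroups and martingale problems in
\cite{EK}, and on Riesz potentials in \cite{BG}, \cite{La}.

Our purpose is to construct the Markov process behind the multidimensional
Caputo operator $A_{D\star}$ of Kolokoltsov \cite{Ko15}. That paper defines the
operator for any convex domain $D$ and proves that it generates a Feller
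process in an interval (Theorem 4.1 there) and in a half-space or a band
(Theorem 4.4 there). The order is below one in both theorems. The second also
requires a kernel that is even in the tangential part of the jump, is twice
differentiable along the boundary, and obeys an extra integral inequality.
For orders above one the interrupted process is not constructed.

The one-dimensional theory was developed further in \cite{HK}, \cite{HKT}. The
same interruption rule appears in \cite{BCGJ} under the name ``fleas on the
window''. There a comparison principle is proved for orders up to two, in a
half-space and for kernels independent of the position. Nonlocal Neumann
problems in more general domains are treated in \cite{BGJ}, where outgoing
jumps are projected back, and in \cite{Gh}, where a gradient term dominates.
Apart from sums of one-dimensional operators acting in separate coordinates, we
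know of no generation theorem for $A_{D\star}$ in a domain with corners or with
a curved boundary. The difficulty is that the landing point of a jump is not a
uniformly Lipschitz function of its starting point.

Our main result, Theorem \ref{thmain}, removes all restrictions on the convex
domain. For elliptic kernels of order below one it gives a Feller semigroup,
the exact domain of its generator, and well-posedness of the martingale
problem. No symmetry and no second derivatives are required. Theorem
\ref{thiso} reaches all orders in $(0,2)$ for mixtures of isotropic stable
kernels with continuous coefficients in bounded convex domains. Ellipticity is
not assumed in \cite{Ko15}, but some such assumption is unavoidable here: by
Proposition \ref{propex}, a kernel may satisfy all hypotheses of
\cite[Theorem 4.4]{Ko15} and fail to determine a process in a quadrant.

Several ideas in the proofs have known sources. The touching argument and the
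H\"older estimate follow \cite{Si}, \cite{RS19}. The last step of Lemma
\ref{lemblow} adapts the boundary Harnack argument of \cite{RS19}, and the use
of blow-up together with a Liouville theorem follows \cite{RS16}. Uniqueness at
corners was studied for diffusions, by other methods, in \cite{BP}, \cite{TW};
our reduction by density is in the spirit of Federer's dimension reduction.
For the passage from viscosity solutions to martingale problems see \cite{CK}.

The plan is the following. Section \ref{secprel} fixes the assumptions and the
notion of solution. Section \ref{seclin} contains the main work, the proof that
a sum of two solutions is a solution, including at the corners of the domain.
The well-posedness theorems and the counterexamples are in Section
\ref{secwell}. Two routine limit lemmas are proved in the Appendix.

We write $\1_M$ for the indicator of $M$, $B_r(x)$ for an open ball, and
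$B_r=B_r(0)$. For a function defined on $K$, balls are intersected with $K$.
The spaces $C_b(K)$ and $C_\infty(K)$ consist of the continuous functions that
are bounded and that vanish at infinity, respectively, and $C^1_c(K)$ consists
of the restrictions of functions from $C^1_c(\R^d)$.

\section{Preliminaries: interrupted jumps and viscosity solutions}
\label{secprel}

Let $D\subset\R^d$ be nonempty, open and convex, and let $K=\bar D$. For
$x\in K$ put
\[
R(x,y)=x+ty,\qquad t=\max\{s\in[0,1]:x+sy\in K\}.
\]
The Caputo operator of \cite{Ko15} is
\begin{equation}\label{eqA}
Af(x)=A_{D\star}f(x)=\int_{\R^d}[f(R(x,y))-f(x)]\,\nu(x,y)\,dy,\qquad x\in K.
\end{equation}
We denote by $A_\rho$ and $A^\rho$ the parts of this integral over
$|y|\le\rho$ and $|y|>\rho$. Set
\[
\Phi(x,r)=\int\min(1,|y|/r)\,\nu(x,y)\,dy .
\]
The Borel function $\nu\ge0$ is subject to three conditions.
\begin{itemize}
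\item[(A1)] $\Phi(x,1)>0$ for all $x$, and $\sup_x\Phi(x,r)\to0$ as $r\to\infty$.
\item[(A2)] $\int\min(1,|y|)\,|\nu(x,y)-\nu(x',y)|\,dy\le L|x-x'|$.
\item[(A3)] $\Lambda^{-1}\Phi(x,|y|)\le|y|^d\nu(x,y)\le\Lambda\Phi(x,|y|)$
for $0<|y|\le1$.
\end{itemize}
For nonzero kernels, (A1) and (A2) follow from the bounds on $\int|y|\nu\,dy$
and $\int|y||\nabla_x\nu|\,dy$ assumed in \cite{Ko15}. Condition (A3) is
ellipticity. It holds if $\nu(x,y)$ is comparable to $|y|^{-d-\be(x)}$, or more
generally to $\int|y|^{-d-\be}m(x,d\be)$, with all orders in a fixed compact
subset of $(0,1)$.

We fix $d$ and $\Lambda$, but not $L$, and call a pair $(K,\nu)$ satisfying
(A1)--(A3) a \emph{model}. In a \emph{cone model}, $K$ is a cone with vertex
$0$, $\nu$ does not depend on $x$, and (A3) holds for all $y\ne0$.

Clearly $\Phi$ is nonincreasing and $r\Phi$ is nondecreasing in $r$. Moreover,
\[
-r\pa_r\Phi=r^{-1}\int_{|y|<r}|y|\nu\,dy,\qquad
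\pa_r(r\Phi)=\int_{|y|>r}\nu\,dy .
\]
By (A3) on the annuli $r/2<|y|<r$ and $r<|y|<2r$, both quantities are at least
$\kappa\Phi(x,r)$ for $r\le1/2$, with $\kappa=\kappa(d,\Lambda)>0$. Hence
\begin{equation}\label{eqscale}
(s/r)^{\kappa}\le\frac{\Phi(x,r)}{\Phi(x,s)}\le(s/r)^{1-\kappa},
\qquad 0<r\le s\le1/2 .
\end{equation}
In a cone model this holds for all $r\le s$. It follows from \eqref{eqscale} that
\begin{equation}\label{eqsmall}
\lim_{\de\to0}\sup_x\int\min(|y|,\de)\,\nu(x,y)\,dy=0 .
\end{equation}

As $r\downarrow0$, the sets $(K-x)/r$ increase, and the closure of their union
is the tangent cone of $K$ at $x$. Thus $|K\cap B_r(x)|/|B_r|$ increases to a
positive limit, the \emph{density} of $K$ at $x$.

A function $u\in C(K)$ is \emph{admissible} if
$\int_{|y|>s}|u(R(x,y))|\nu(x,y)\,dy\to0$ as $s\to\infty$, locally uniformly in
$x$. Bounded continuous functions are admissible. We call $x$ an \emph{upper
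point} of $u$, of slope $m$, if $u(z)-u(x)\le m|z-x|$ for $z\in K$ near $x$. A
\emph{lower point} of $u$ is an upper point of $-u$. At such points
\eqref{eqA} is defined, possibly with an infinite value.

Let $g$ be continuous on a relatively open set $O\subset K$. An admissible $u$
is a \emph{(viscosity) solution} of $Au=g$ in $O$ if
\[
Au\ge g\ \text{ at all upper points in }O,\qquad
Au\le g\ \text{ at all lower points in }O.
\]
Points of $\pa D$ are included. Multiples of solutions are solutions, and so is
the sum of a solution and a bounded Lipschitz function. Also, $Au=g$ is
equivalent to $A_\rho u=g-A^\rho u$.

For closed convex sets, $K_n\to K$ means pointwise convergence of the distance
functions. For functions on $K_n$, $u_n\to u$ means that $u_n(x_n)\to u(x)$
whenever $K_n\ni x_n\to x$.

\begin{lemma}\label{lemR}
Let $K_n\to K$, where $K$ has nonempty interior, and let $K_n\ni x_n\to x$.
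Then $R_n(x_n,y)\to R(x,y)$ for almost all $y$.
\end{lemma}

With (A2) and \eqref{eqsmall}, this shows that $A^\rho u$ is continuous for
admissible $u$, and that $Au\in C_b(K)$ for bounded Lipschitz $u$.

\begin{lemma}\label{lemstab}
Let $(K,\nu)$ be a model, $K_n\to K$, $u_n\to u$ and $g_n\to g$, with $u$
admissible. Suppose that $u_n\in C(K_n)$ satisfies the inequalities defining
$A_nu_n=g_n$ at the upper and lower points of slope at most $M_n$ in $B_{M_n}$,
where $M_n\to\infty$ and $A_n$ has kernel $\nu_n$. Suppose also that, whenever
$x_n\to x$, we have $\nu_n(x_n,\cdot)\to\nu(x,\cdot)$ weakly in $L^1$ of each
annulus $\de<|y|<1/\de$, and
\[
\lim_{\de\to0}\limsup_n\int\Big(|y|\1_{|y|\le\de}
+|u_n(R_n(x_n,y))-u_n(x_n)|\1_{|y|\ge1/\de}\Big)\nu_n(x_n,y)\,dy=0.
\]
Then $u$ solves $Au=g$ in $K$.
\end{lemma}

\section{Local estimates and linearity of the class of solutions}
\label{seclin}

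\subsection{H\"older estimates and existence}

Call a radius $\rho$ \emph{$\theta$-good} at $x_0\in K$ if
\[
\rho\le1/2,\qquad \Phi(x_0,\rho)\ge4L,\qquad
|K\cap B_\rho(x_0)|\ge\theta|B_\rho|.
\]
Smaller radii are then $\theta$-good as well. Such radii exist if $\theta$ is
less than the density at $x_0$, and $\theta,\rho$ can be chosen locally
uniformly in $x_0$. Unless stated otherwise, the constants $c,C>0$ of this
section depend only on $d,\Lambda,\theta$.

Let $\rho$ be $\theta$-good at $0$. Write $\Phi(s)=\Phi(0,s)$,
$k(s)=s^{-d}\Phi(s)$, and
\[
I(f,r)=\int_{K\cap B_{\rho/2}}f(z)k(r+|z|)\,dz,\qquad
J(f,r)=\int_r^\rho\Big(\sup_{B_{4s}}f\Big)\Phi(s)\frac{ds}{s}.
\]
Let $r\le\rho/4$, $x\in B_{2r}$ and $r\le s\le\rho$. By (A2),
$|\Phi(x,s)-\Phi(s)|\le2L\le\Phi(s)/2$. Therefore
\begin{equation}\label{eqker}
\nu(x,y)\ge ck(s)\ \text{ if }0<|y|\le s,\qquad
\nu(x,y)\le Ck(s)\ \text{ if }|y|=s .
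\end{equation}
From \eqref{eqscale} and \eqref{eqker} we get $I(1,r)+J(1,r)\le C\Phi(r)$ and
\begin{equation}\label{eqtail}
\Phi(r)\sup_{B_{4r}}|u|+\int_{r<|y|\le\rho}|u(R(x,y))-u(x)|\,\nu(x,y)\,dy
\le CJ(|u|,r).
\end{equation}

\begin{lemma}\label{lemtouch}
Let $r\le\rho/4$, $0<\sigma\le1$, $p\in K$ and $|p|\le(1-\sigma)r$. Let
$w\in C(K)$ be negative somewhere in $B_{\sigma r}(p)$, and put
$\de=\sup_{B_{4r}}w^-$. Then $w$ has a lower point $x\in B_{2\sigma r}(p)$, of
slope $\de/(\sigma r)$, such that $w(x)<0$ and
\[
A_\rho w(x)\ge cI(w^+,r)-C\sigma^{-1}J(w^-,r).
\]
\end{lemma}

\begin{proof}
Let $\psi(z)=\min\{1,(|z-p|/(\sigma r)-1)^+\}$, and let $x$ minimize
$w+\de\psi$ over $K\cap\bar B_{4r}$. The minimum is negative, so $w(x)<0$ and
$\psi(x)<1$. Thus $x\in B_{2\sigma r}(p)\subset B_{2r}$. For every $z\in K$,
\[
w(z)-w(x)\ge w^+(z)-\de\min\Big(1,\frac{|z-x|}{\sigma r}\Big)
-w^-(z)\1_{|z|\ge4r}.
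\]
Indeed, this follows from $w(x)<0$ if $w(z)\ge0$ or $|z|\ge4r$, and from
minimality otherwise. Put $z=R(x,y)$ and integrate over $|y|\le\rho$. In the
first term keep only the uninterrupted jumps into $K\cap B_{\rho/2}$, and use
\eqref{eqker} with $s=2r+|z|$. The second term contributes at most
$2\sigma^{-1}\de\Phi(r)$, which is bounded by \eqref{eqtail}. In the third,
$|y|\ge2r$ and $|z|\le2|y|$, so \eqref{eqker} bounds it by $CJ(w^-,r)$.
\end{proof}

\begin{lemma}\label{lemhold}
There is $\eta=\eta(d,\Lambda,\theta)>0$ with the following property. If
$|u|\le H$ in $B_{2\rho}$ and $A_\rho u=g$ in $B_\rho$ with
$|g|\le H\Phi(\rho)$, then
\[
\osc_{B_r}u\le CH(r/\rho)^\eta,\qquad r\le\rho.
\]
For a given $r$, the equation is needed only at upper and lower points of slope
at most $H/r$.
\end{lemma}

\begin{proof}
After truncation we may assume $|u|\le H$ on $K$. Let $r_j=4^{-j}\ep\rho$. We
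construct nested intervals $[a_j,b_j]\supset u(B_{r_j})$ of length
$H_j=2H4^{-j\eta}$, starting from $[-H,H]$.

Given the intervals up to index $j$, put $r=r_{j+1}$. By symmetry assume that
$u\ge(a_j+b_j)/2$ on at least half of $K\cap B_r$, and let
\[
w=(u-a_j)/H_j-(1-4^{-\eta}).
\]
For small $\eta$ we have $I(w^+,r)\ge c\Phi(r)$. Since $a_j-a_i\le H_i-H_j$ for
$i\le j$, we have $w^-\le(4s/r)^\eta-4^{-\eta}$ on $B_{4s}$ for $s\ge r$. Hence
\[
J(w^-,r)\le\Phi(r)\int_1^\infty\big((4t)^\eta-4^{-\eta}\big)t^{-1-\kappa}\,dt,
\]
and the integral tends to $0$ with $\eta$. Finally,
$|g|/H_j\le\ep^\kappa\Phi(r)$ if $\eta\le\kappa$. For small $\eta$ and $\ep$,
Lemma \ref{lemtouch} with $p=0$, $\sigma=1$ therefore forces $w\ge0$ in $B_r$.
We take $b_{j+1}=b_j$ and $a_{j+1}=b_j-H_{j+1}$. This step uses only slopes of
$u$ up to $H/r_{j+1}$.
\end{proof}

If $s\le c\rho$ with $c$ small, then $s$ is $2^{-d}\theta$-good at each point
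of $B_s$. Apply Lemma \ref{lemhold} to $A_s$ at these points and use
\eqref{eqtail}. After decreasing $\eta$, we find that a solution of
$A_\rho u=g$ in $B_{2s}$ satisfies
\begin{equation}\label{eqhold}
|u(x)-u(x')|\le C\Big(\frac{|x-x'|}{s}\Big)^\eta\,
\frac{\sup_{B_{2s}}|g|+J(|u|,s)}{\Phi(s)},\qquad x,x'\in B_s .
\end{equation}
In a cone model the radii need no restriction, and \eqref{eqhold} holds for all
$s$ with $\rho=\infty$.

For $\la>0$ and $f\in C_b(K)$, call a bounded Lipschitz function $w$ with
$\la w-Aw\ge f$ on $K$ a \emph{majorant}. Let $\overline G_\la f$ be the infimum
of all majorants, and let $\underline G_\la f=-\overline G_\la(-f)$. The map
$\overline G_\la$ is monotone and subadditive, and
$\overline G_\la(f+a)=\overline G_\la f+a/\la$ for constants $a$.

\begin{lemma}\label{lemenv}
(i) If $w\in C_b(K)$ and $\la w-Aw\ge f$ at all lower points of $w$, then
$\la\inf w\ge\inf f$.

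(ii) The functions $\underline G_\la f$ and $\overline G_\la f$ are bounded,
locally H\"older continuous solutions of $Au=\la u-f$ in $K$. Every bounded
solution $u$ satisfies $\underline G_\la f\le u\le\overline G_\la f$.
\end{lemma}

\begin{proof}
(i) Choose $x_0$ with $w(x_0)<\inf w+\ep$. The function
$w+\ep\min(1,|\cdot-x_0|)$ attains its minimum at some $x$. This is a lower
point of $w$ with $w(x)\le w(x_0)$ and $Aw(x)\ge-\ep\Phi(x,1)$. Let $\ep\to0$.

(ii) By (i), every majorant lies above $-\|f\|/\la$ and above every bounded
solution. The constant $\|f\|/\la$ is a majorant, and so is the minimum of two
majorants. Hence the infimum $u_M$ of the $M$-Lipschitz majorants is the limit
of a decreasing sequence of them. By dominated convergence it is a majorant.

We claim that $\la u_M-Au_M=f$ at each upper point $x$ of slope $m<M$.
Otherwise the inequality is strict near $x$. In a small fixed ball around $x$
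replace $u_M(z)$ by
\[
\min\{u_M(z),\,u_M(x)-\de+M|z-x|\}.
\]
This lowers $u_M$ by at most $\de$, and only where $|z-x|<\de/(M-m)$. For small
$\de$ the new function is $M$-Lipschitz. It satisfies the majorant inequality
near $x$ by \eqref{eqsmall}, and at the unchanged points by monotonicity of the
integral. This contradicts minimality.

By Lemma \ref{lemhold}, on each compact set
$\osc_{B_r(x)}u_M\le C'r^\eta$ as soon as $M>C'/r$, with $C'$ independent of
$M$. So $\overline G_\la f=\lim u_M$ is locally H\"older continuous. The
convergence is locally uniform by Dini's theorem, and Lemma \ref{lemstab}
applies.
\end{proof}

\subsection{The case of interior points}

Call $x_0\in K$ a \emph{defect} if there are solutions of $Au_i=g_i$ near $x_0$,
$i=1,2$, such that $x_0$ is a lower point of $v=u_1+u_2$ and
\[
Av(x_0)>g_1(x_0)+g_2(x_0).
\]
The pair $u_1,u_2$ is a \emph{witness}. By adding bounded Lipschitz functions we
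can \emph{normalize} it, so that $u_i(x_0)=0$ and $v(z)\ge|z-x_0|$ near $x_0$.
In a model without defects, sums of solutions are solutions (for upper points
consider $-u_1,-u_2$).

\begin{lemma}\label{lemint}
No point of $D$ is a defect.
\end{lemma}

\begin{proof}
Let $v(z)\ge v(x_0)-m|z-x_0|$ in a small closed ball $B\subset D$ centred at
$x_0$. Let $(x,x')\in B\times B$ minimize
\[
u_1(x)+u_2(x')+M|x-x'|+(m+1)|x-x_0|.
\]
Comparison with $(x_0,x_0)$ gives $M|x-x'|+|x-x_0|\le u_2(x)-u_2(x')$, so both
sides tend to $0$ as $M\to\infty$. For small $\de$ and $|y|\le\de$, the
increments $\Delta_1=u_1(x+y)-u_1(x)$ and $\Delta_2=u_2(x'+y)-u_2(x')$ satisfy
\[
\Delta_1+\Delta_2\ge-(m+1)|y|,\qquad \Delta_i\ge-(M+m+1)|y| .
\]
In particular $x$ and $x'$ are lower points of $u_1$ and $u_2$. Use the first
bound on the common part $\min(\nu(x,y),\nu(x',y))$ of the two kernels and the
second on the remainders. By (A2),
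\begin{align*}
g_1(x)+g_2(x')\ge{}&A^\de u_1(x)+A^\de u_2(x')
-(m+1)\int_{|y|\le\de}|y|\nu(x,y)\,dy\\
&-(M+m+1)L|x-x'|.
\end{align*}
Letting $M\to\infty$ and then $\de\to0$ gives $g_1(x_0)+g_2(x_0)\ge Av(x_0)$.
\end{proof}

\subsection{The case of boundary points}

The next lemma is the central step. It blows up a defect and produces a global
solution that is not constant on the limit of the set of defects. In
particular, a defect cannot be isolated.

\begin{lemma}\label{lemblow}
Let $(K_n,\nu_n)$ be models with sets of defects $S_n\ni0$ and normalized
witnesses $u_{1,n},u_{2,n}$ at $0$. Suppose that the tangent cones of $K_n$ at
$0$ converge to a cone $T$ with nonempty interior. Then, along a subsequence,
there are $r_n,\om_n>0$ and $i_n\in\{1,2\}$ such that
\[
r_n/\om_n\to0,\qquad K_n/r_n\to T,\qquad
U_n=u_{i_n,n}(r_n\,\cdot)/\om_n\to U,
\]
and the following hold.

(i) $U$ solves $AU=0$ in a cone model $(T,\nu_\infty)$, $U(0)=0$, and for some
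$\ep>0$
\begin{equation}\label{eqgrowth}
\sup_{B_s}|U|\le Cs^{-\ep}/\Phi_\infty(s),\qquad s\ge1 .
\end{equation}

(ii) $U(z)\ne0$ for some $z=\lim z_n$ with $z_n\in S_n/r_n$.
\end{lemma}

\begin{proof}
Fix a positive $\theta$ below the density of $T$ at $0$. In the first two steps
$n$ is large and fixed, and we omit it. The constants $c,C,\ep$ do not depend
on $n$.

\emph{Step 1: a lower bound for $v=u_1+u_2$.}
Near $0$ we have $A_\rho u_i=h_i$, where $h_i=g_i-A^\rho u_i$. Since
$A^\rho v(0)\to Av(0)$ as $\rho\to0$, there is a $\theta$-good $\rho$ with
$h_1(0)+h_2(0)<0$ and $v\ge|z|$ in $B_{4\rho}$. Choose $\rho_1\le\rho/4$ and $H$
so that in $B_{2\rho_1}$ the equations hold, $h_1+h_2<0$ and $|h_i|\le H$. Put
\[
W(r)=I(v,r)>0 .
\]
For $r\le\rho_1$ the convex set $K\cap B_r$ has volume at least $\theta|B_r|$,
so it contains a Euclidean ball $B_{2\sigma r}(p)$ with
$\sigma=\sigma(d,\theta)$. This ball has no defects, by Lemma \ref{lemint}. If
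$v<\de$ somewhere in $B_{\sigma r}(p)$, Lemma \ref{lemtouch} for $v-\de$ gives
a point $x$ with $0>A_\rho v(x)\ge cW(r)-C\de\Phi(r)$. Therefore
\begin{equation}\label{eqlow}
v\ge cW(r)/\Phi(r)\quad\text{in }B_{\sigma r}(p).
\end{equation}
The difference $k(r/2+|z|)-k(r+|z|)$ is nonnegative, and it is at least $ck(r)$
in $B_r$. So \eqref{eqlow} yields $W(r/2)\ge(1+c)W(r)$. Since $s^{d+1}k(s)$ is
nondecreasing, we obtain
\begin{equation}\label{eqW}
(r/s)^{d+1}\le W(s)/W(r)\le C(r/s)^\ep,\qquad r\le s\le\rho_1 .
\end{equation}
In particular $W(r)\to\infty$ as $r\to0$.

\emph{Step 2: choice of the scale.}
Let $\om(r)=\sup_{B_r}(|u_1|+|u_2|)$ and $Q=\om\Phi/W$. The function $Q$ is
continuous, and $Q\ge c$ on $(0,\rho_1]$ by \eqref{eqlow}. As $r\Phi(r)\to0$,
this implies $r/\om(r)\to0$.

There are $\rho_2\le\rho_1$ and arbitrarily small $r$ such that
\begin{equation}\label{eqrec}
Q\le2Q(r)\quad\text{on }[r,\rho_2].
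\end{equation}
If $Q$ is unbounded, take $r$ with $Q(r)=\max_{[r,\rho_1]}Q$. Otherwise take
$\rho_2$ small and $Q(r)$ close to the positive number $\limsup_{t\to0}Q(t)$.

For such $r$ and $r\le t\le\rho_2/4$ we have $\om(4t)\Phi(t)\le8Q(r)W(t)$. By
\eqref{eqW}, $J(|u_i|,s)\le CQ(r)W(s)+H'$ for $r\le s\le\rho_2/4$, where $H'$
bounds the integral over $[\rho_2/4,\rho]$. Since $Q\ge c$ and $W\to\infty$,
there is $\rho_3\le\rho_2/4$, independent of $r$, such that
\begin{equation}\label{eqJW}
H+J(|u_i|,s)\le CQ(r)W(s),\qquad r\le s\le\rho_3 .
\end{equation}

\emph{Step 3: the limit.}
For each $n$ choose $r=r_n$ satisfying \eqref{eqrec}, so small that
$r/\rho_3\to0$, $r/\om(r)\to0$ and $K_n/r\to T$. Put $\om_n=\om(r)$, and choose
$i_n$ so that $\sup_{B_1}|U_n|\ge1/2$. Let $A_n$ be the operator on $K_n/r$ with
kernel
\[
\tilde\nu_n(x,y)=r^d\nu_n(rx,ry)\1_{|ry|\le\rho}/\Phi(r).
\]
Let $k_n,I_n,J_n$ be defined from $\Phi_n(s)=\Phi(rs)/\Phi(r)$ and the radius
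$\rho/r$. Lemma \ref{lemtouch}, \eqref{eqtail} and \eqref{eqhold} keep their
form under this rescaling. Put
\[
v_n(z)=v(rz)\Phi(r)/W(r),\qquad W_n(s)=I_n(v_n,s)=W(rs)/W(r).
\]
By \eqref{eqW} and \eqref{eqJW}, $U_n$ solves in $B_{\rho_3/r}$ an equation
$A_nU_n=\tilde h_n$ with $\sup|\tilde h_n|\le CW_n(\rho_3/r)\to0$, and
\begin{equation}\label{eqJn}
J_n(|U_n|,s)\le CW_n(s)\le Cs^{-\ep},\qquad 1\le s\le\rho_3/r .
\end{equation}

For $s\le\rho/r$ the number $\Phi_n(s)$ lies between $s^{-\kappa}$ and
$s^{\kappa-1}$. By (A3), along a subsequence $\tilde\nu_n(0,\cdot)$ converges
weakly on annuli to a kernel $\nu_\infty$, with uniformly small contributions to
$\Phi_n$ from $y$ near $0$ and $\infty$. The deleted jumps have total rate at
most $\Phi(\rho)/\Phi(r)\to0$. So $\Phi_n$ converges to the function
$\Phi_\infty$ of $\nu_\infty$, and $\nu_\infty$ satisfies (A3) for all $y\ne0$
with the same $\Lambda$. The constant in (A2) for $\tilde\nu_n$ is
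$L/\Phi(r)\le\Phi(\rho)/\Phi(r)\to0$, so $\tilde\nu_n(x_n,\cdot)$ has the same
limit for bounded $x_n$.

By \eqref{eqtail}, \eqref{eqhold} and \eqref{eqJn}, a subsequence of $U_n$
converges to a function $U\not\equiv0$ satisfying \eqref{eqgrowth}, and Lemma
\ref{lemstab} applies. This proves (i).

The function $U$ takes both signs. Indeed, if $U\le0$, then $0$ is an upper
point and $0\le AU(0)\le\int_TU\nu_\infty\,dy<0$, which is absurd. The case
$U\ge0$ is symmetric. Fix $a\ge1$ such that $U$ takes both signs in $B_a$.

\emph{Step 4: proof of (ii).}
Suppose that (ii) fails along every subsequence, so that $U_n\to0$ uniformly on
bounded parts of $S_n/r_n$. Fix an integer $N$ and $b\ge4$ with
$Nb^{-\ep}\le1$. For each of the radii $s=ab,\dots,ab^{2N}$, one of the sets
$\{U_n\le0\}$, $\{U_n\ge0\}$ carries at least half of the integral $I_n(v_n,s)$.
Pass to a subsequence and change the sign of $U_n$ and $U$ if necessary. We then
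have radii $s_1>\dots>s_N$ from this list such that
\[
I_n(v_n\1_{U_n\le0},s_j)\ge W_n(s_j)/2\quad\text{for all }n,j .
\]
Let $\de_n\to0$ be the supremum of $|U_n|$ on $(S_n/r_n)\cap B_{2s_1}$. We claim
that for some $\tau>0$ independent of $N$, and all large $n$,
\begin{equation}\label{eqind}
w_j:=v_n-j\tau(U_n-\de_n)\ge0\quad\text{in }B_{s_j},\qquad j=1,\dots,N.
\end{equation}

Recall that $v_n\ge0$ in $B_{4\rho/r}$. In that ball
$w_j^+\ge v_n\1_{U_n\le0}$ and $w_j^-\le j\tau|U_n|$. If $j\ge2$ and
\eqref{eqind} holds for $j-1$, then also $w_j^-\le\tau|U_n|$ in $B_{s_{j-1}}$.
By \eqref{eqJn}, \eqref{eqW} and the choice of $b$,
\[
J_n(w_j^-,s_j)\le\tau J_n(|U_n|,s_j)+N\tau J_n(|U_n|,s_{j-1}/4)
\le C\tau W_n(s_j).
\]
For $j=1$ the same holds without the second summand. If $w_j$ is negative
somewhere in $B_{s_j}$, Lemma \ref{lemtouch} gives a lower point
$x\in B_{2s_j}$ with $w_j(x)<0$ and
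\[
A_nw_j(x)\ge(c-C\tau)W_n(s_j)\ge\tfrac12c\,s_j^{-d-1},
\]
where we have fixed $\tau=c/(2C)$. But $w_j(x)<0$ implies $U_n(x)>\de_n$, so
$r_nx$ is not a defect. Up to a constant, $w_j$ is a linear combination of the
two rescaled solutions. Since $h_1+h_2<0$, it follows that
$A_nw_j(x)\le N\tau\sup|\tilde h_n|\to0$. This contradiction proves
\eqref{eqind}.

Taking $j=N$, we get
$1=W_n(1)\ge N\tau\int_{B_a}(U_n-\de_n)^+k_n(1+|z|)\,dz$. In the limit,
\[
1\ge N\tau\min_{\pm}\int_{T\cap B_a}U^{\pm}(z)\,k_\infty(1+|z|)\,dz .
\]
The minimum is positive and $N$ is arbitrary, which is impossible.
\end{proof}

\begin{lemma}\label{lemliou}
Let $(T,\nu_\infty)$ be a cone model without defects, and let $U$ solve $AU=0$
and satisfy \eqref{eqgrowth}. Then $U$ is constant on the linear space
$T\cap(-T)$.
\end{lemma}

\begin{proof}
Fix $z\in T\cap(-T)$ and let $\Delta_zU=U(\cdot+z)-U$. Translation by $z$
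preserves the model, so all the functions $\Delta_z^mU$ solve the same equation.
Suppose that
\[
\sup_{B_s}|\Delta_z^mU|\le C_ms^{-\ep-m\eta}/\Phi_\infty(s),\qquad s\ge1 .
\]
Then $J(|\Delta_z^mU|,s)\le C_m's^{-\ep-m\eta}$, and \eqref{eqhold} in
$B_{s+|z|}$ gives the same bound for $m+1$. So the bound holds for all $m$. As
$1/\Phi_\infty(s)=O(s^{1-\kappa})$, we get $\Delta_z^mU=0$ when $m\eta\ge1$.
Thus $j\mapsto U(jz)$ is a polynomial on the integers. It has sublinear growth,
so $U(z)=U(0)$.
\end{proof}

\begin{prop}\label{proplin}
No model has a defect.
\end{prop}

\begin{proof}
Otherwise let $\theta^*>0$ be the supremum of the densities at defects, over all
models with the given $d$ and $\Lambda$. Choose models with defects at $0$ whose
densities tend to $\theta^*$. Along a subsequence their tangent cones converge
to a closed convex cone $T$ of density $\theta^*$ at $0$. Lemma \ref{lemblow}
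provides $\nu_\infty$, $U$ and $z=\lim z_n$ with $U(z)\ne0=U(0)$.

Let $E=T\cap(-T)$. At a point $x\in T\setminus E$ the tangent cone of $T$
contains both $T$ and $-x\notin T$, so the density at $x$ exceeds $\theta^*$.
Hence all defects of $(T,\nu_\infty)$ lie in $E$. Also $z\in E$, because for
every $s>0$
\[
|T\cap B_s(z)|=\lim_n|(K_n/r_n)\cap B_s(z_n)|\le\theta^*|B_s| .
\]
We show in three steps that $(T,\nu_\infty)$ has no defects at all. This will
contradict Lemma \ref{lemliou}.

(a) Say that $u$ is Lipschitz along $E$ if $|u(x+e)-u(x)|\le C_u|e|$ for all
$x\in T$ and $e\in E$. Two such functions cannot form a witness. Indeed,
translate the defect to $0$, normalize the witness, and apply Lemma
\ref{lemblow} to the constant sequence. Since $r_n/\om_n\to0$, the limit
vanishes on $E$. This contradicts part (ii) of that lemma.

(b) Let $f$ be bounded and Lipschitz on $T$. By translation invariance,
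$\overline G_1f$ and $\underline G_1f$ are Lipschitz along $E$. By (a), their
difference $w$ solves $Aw=w$, and so $w=0$ by Lemma \ref{lemenv}(i). By uniform
approximation, $\overline G_1f=\underline G_1f$ for all $f\in C_\infty(T)$.

(c) Suppose that $u_1,u_2$ witness a defect at $x_0$. Take a Lipschitz
$\chi\ge0$, equal to $1$ near $x_0$, with compact support in the set where the
equations hold. Then $\chi u_i$ solves, in all of $T$,
\[
A(\chi u_i)(x)=\chi(x)g_i(x)
+\int u_i(R(x,y))[\chi(R(x,y))-\chi(x)]\,\nu_\infty(y)\,dy .
\]
Where $\chi=0$ this is an identity. Where $\chi>0$, the functions $u_i$ and
$\chi u_i$ have the same upper and lower points. The right-hand side belongs to
$C_\infty(T)$, and $\chi u_1,\chi u_2$ is again a witness. So we may assume that
$u_i,g_i\in C_\infty(T)$ and that the equations hold in $T$.

Put $f_i=u_i-g_i$. By (b) and Lemma \ref{lemenv},
$u_i=\overline G_1f_i=\underline G_1f_i$. Subadditivity gives
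\[
\overline G_1(f_1+f_2)\le u_1+u_2\le\underline G_1(f_1+f_2)
=\overline G_1(f_1+f_2).
\]
So $u_1+u_2$ solves $Au=g_1+g_2$, and the pair is not a witness.
\end{proof}

\section{Well-posedness results and examples}
\label{secwell}

We use the Hille--Yosida theorem in the form \cite[Theorem 4.2.2]{EK}. If a
densely defined linear operator $A$ in $C_\infty(K)$ satisfies the positive
maximum principle and $\la-A$ has dense range for some $\la>0$, then its closure
generates a Feller semigroup.

\subsection{The case $\be\in(0,1)$, general kernels}

\begin{theorem}\label{thmain}
Let $D\subset\R^d$, $d\ge1$, be any nonempty open convex set, and let $\nu$
satisfy (A1)--(A3).

(i) For all $\la>0$ and $f\in C_b(\bar D)$, the equation
$A_{D\star}u=\la u-f$ has exactly one bounded solution in $\bar D$. This
solution is locally H\"older continuous in $\bar D$.

(ii) The pairs $u,g\in C_\infty(\bar D)$ such that $u$ solves $A_{D\star}u=g$ in
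$\bar D$ form the graph of the generator of a conservative Feller semigroup. Its
domain contains all Lipschitz functions from $C_\infty(\bar D)$.

(iii) The martingale problem for $(A_{D\star},C^1_c(\bar D))$, with c\`adl\`ag
paths in $\bar D$, has exactly one solution for every initial law. In
particular, no other Feller generator extends $(A_{D\star},C^1_c(\bar D))$.

(iv) If $D$ is a half-space or a band, then $C^1_c(\bar D)$ is a core.
\end{theorem}

\begin{proof}
(i) Lemma \ref{lemenv} gives existence and regularity. By Proposition
\ref{proplin}, the difference $w$ of two bounded solutions solves $Aw=\la w$, so
it vanishes by Lemma \ref{lemenv}(i). We denote the solution by
$G_\la f=\overline G_\la f=\underline G_\la f$.

(ii) The set of pairs is linear by Proposition \ref{proplin}, and it is a graph
because $u=0$ forces $g=0$. A point of global maximum is an upper point, so the
positive maximum principle holds. By \eqref{eqsmall} and (A1), $A$ maps
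Lipschitz functions from $C_\infty(K)$ into $C_\infty(K)$.

Take $\chi\in C^1_c(\R^d)$ with $\1_{B_1}\le\chi\le1$, and let
$\chi_n=\chi(\cdot/n)$. By (A1), $\ep_n=\|A\chi_n\|\to0$. For $f\in C_\infty(K)$
the function
\[
\la^{-1}\Big(\|f\|\chi_n+\sup_{|x|\ge n}|f|+\la^{-1}\|f\|\ep_n\Big)
\]
is a majorant for both $f$ and $-f$. Hence $G_\la f\in C_\infty(K)$. So $\la-A$
is onto, the operator is closed, and it generates a Feller semigroup $P_t$. The
bound $P_t\chi_n\ge\chi_n-t\ep_n$ shows that $P_t$ is conservative. The same
bound holds for any other Feller extension.

(iii) The Feller process is a solution. Let $X$ be any solution. A bounded
Lipschitz function $w$ is a pointwise limit of functions $w_n\in C^1_c(K)$ with
bounded sup norms and Lipschitz constants, and then $Aw_n\to Aw$ boundedly. So
$w(X_t)-\int_0^tAw(X_s)\,ds$ is a martingale. If $w$ is a majorant, this gives
\[
\E\int_0^\infty e^{-\la t}f(X_t)\,dt\le\E w(X_0).
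\]
Use the majorants $u_M\downarrow G_\la f$ from the proof of Lemma \ref{lemenv},
and repeat the argument for $-f$. The left-hand side therefore equals
$\E G_\la f(X_0)$. Thus the initial law determines the one-dimensional
distributions. By \cite[Theorem 4.4.2]{EK} it then determines the law of $X$.

(iv) Let $K=\{a\le x_1\le b\}$, where $a\ge-\infty$; constants may now depend on
$\nu$. Deleting the jumps with $|y|>1$ preserves (A1)--(A3), with a new
$\Lambda$, and changes the generator by a bounded operator. So we assume there
are no such jumps. By (A3) and \eqref{eqscale}, for $s\le1$,
\[
\int_{\pm y_1>s}\frac{|y|}{|y_1|}\,\nu(x,y)\,dy
\le C\int_s^1\log\frac{2r}{s}\,\Phi(x,r)\frac{dr}{r}\le C\Phi(x,s),
\]
while $\int_{\pm y_1>s}\nu(x,y)\,dy\ge c\Phi(x,s)$ for $s\le1/4$. Hence, for a
large $M$,
\begin{equation}\label{eqgraz}
\sup_{x\in K,\,s>0}\int_{\pm y_1>s}\Big(\frac{|y|}{|y_1|}-M\Big)\nu(x,y)\,dy
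<\infty .
\end{equation}
Let $\|z\|_*=M|z_1|+|z|$, and write $R(x,y)=x+ty$, $R(x',y)=x'+t'y$. The common
jump $y$ reduces $|x_1-x_1'|$ by exactly $|t-t'||y_1|$. Therefore
\[
\zeta(y):=\|R(x,y)-R(x',y)\|_*-\|x-x'\|_*\le|t-t'|\,(|y|-M|y_1|).
\]
For $y_1>0$, the number $|t-t'|y_1$ is the integral of $\1_{y_1>s}$ over $s$
between $b-x_1$ and $b-x_1'$. The case $y_1<0$ is similar. So \eqref{eqgraz}
gives $\int\zeta(y)\nu(x,y)\,dy\le C|x-x'|$. Since $|\zeta(y)|\le C|y|$, by (A2)
the same holds with $\min(\nu(x,y),\nu(x',y))$ in place of $\nu(x,y)$.

Let $f\in C^1_c(K)$ be $1$-Lipschitz and $u=G_\la f$. Suppose that
$u(x)-u(x')-\|x-x'\|_*$ has a positive supremum. It is attained, at an upper
point $x$ and a lower point $x'$. The increments $\Delta,\Delta'$ of $u$ under
the jump $y$ from these points satisfy $\Delta\le\|y\|_*$, $\Delta'\ge-\|y\|_*$
and $\Delta-\Delta'\le\zeta(y)$. Splitting the kernels as in Lemma
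\ref{lemint}, we get
\[
\la\|x-x'\|_*<f(x)-f(x')+Au(x)-Au(x')\le C\|x-x'\|_* .
\]
This is impossible for $\la>C$. For such $\la$ the core $G_\la C^1_c(K)$ thus
consists of Lipschitz functions. Each of them is a uniform limit of functions
from $C^1_c(K)$ with bounded Lipschitz constants, and by \eqref{eqsmall} this
convergence holds in the graph norm.
\end{proof}

\begin{remark}
Theorem 4.4 of \cite{Ko15} also asserts invariance of $C^1_\infty(\bar D)$, and
it admits some degenerate kernels in a half-space. We claim neither. Nor do we
claim that $C^1_c(\bar D)$ is a core when $D$ has corners; there the process is
characterized by (ii) and (iii).
\end{remark}

\subsection{The case $\be\in(0,2)$, isotropic kernels}

Let $D\subset\R^d$, $d\ge2$, be bounded and convex, and let
\begin{equation}\label{eqiso}
\nu(x,y)=\sum_{j=1}^m\frac{a_j(x)}{|y|^{d+\be_j}},\qquad
2>\be_1>\dots>\be_m>0,
\end{equation}
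where $a_j\in C(K)$, $a_j\ge0$ and $a_1>0$ on $K$. We now define
$Af=\lim_{h\to0}A^hf$. For smooth $f$ and $x\in D$ this is the operator
$\tilde A_D$ of \cite{Ko15} with an even mollifier. As noted there, for orders
above one it is unbounded near $\pa D$ unless the normal derivative vanishes.

Accordingly, let $\mathcal N$ be the space of $f\in C(K)\cap H^1(D)$ for which
there is a function $\Delta f\in C(K)$ with
\[
\int_D\nabla f\cdot\nabla\varphi\,dx=-\int_D\varphi\,\Delta f\,dx
\quad\text{for all }\varphi\in H^1(D).
\]
In a bounded Lipschitz domain, $\mathcal N$ is dense in $C(K)$, and $\Delta$
maps it onto the continuous functions of mean zero. Indeed, the Neumann
Laplacian generates a strongly continuous semigroup on $C(K)$, and weak
solutions with bounded right-hand side are continuous on $K$ \cite{Ni}.

For a finite measure $\mu$ on $K$, or a density on $D$, put
\[
V_j\mu(x)=\frac{1}{\be_j(d+\be_j-2)}\int_K\frac{\mu(dz)}{|x-z|^{d+\be_j-2}},
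\qquad V=V_1 .
\]
Up to a constant, $V$ is the potential operator of the transient isotropic
stable process $Y$ of index $2-\be_1$. Let $\tau$ be its hitting time of $D$,
and let $\mathcal H\phi(x)=\E_x[\phi(Y_\tau);\tau<\infty]$. We recall the
following classical facts \cite[Chapters II, VI]{BG}, \cite{La}. Potentials of
finite positive measures are finely continuous and determine the measure.
Nonempty finely open sets have positive Lebesgue measure. Every point of $K$ is
regular for $D$, by the cone condition, and hence $\mathcal HV\mu=V\mu$ for
positive $\mu$ on $K$. Finally, $\mathcal H1=V\pi$ for a finite positive measure
$\pi$ on $K$, the \emph{equilibrium measure}; in particular $V\pi=1$ on $K$.

\begin{theorem}\label{thiso}
Let $D$ be bounded and convex, and let $\nu$ be given by \eqref{eqiso}.

(i) For $f\in\mathcal N$, the functions $A^hf$ converge uniformly on $\bar D$ to
\begin{equation}\label{eqfactor}
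Af=\sum_{j=1}^ma_j\,V_j\Delta f .
\end{equation}

(ii) The closure of $(A,\mathcal N)$ generates a conservative Feller semigroup
on $C(\bar D)$. It is the strong limit of the semigroups $e^{tA^h}$ as $h\to0$.

(iii) If $m=1$, the unique invariant probability measure is proportional to
$a_1(x)^{-1}\pi(dx)$.
\end{theorem}

\begin{proof}
(i) It suffices to consider $\nu=|y|^{-d-\be}$. Let $\ell(x,e)$ be the length of
the part in $K$ of the ray from $x$ in the direction $e$, and put
\[
\Psi_h(z)=\be^{-1}\int_{|z|}^\infty s^{1-d}(s\vee h)^{-\be}\,ds .
\]
This function belongs to $W^{1,1}_{loc}(\R^d)$. For $f\in C^1(K)$, polar
coordinates and convexity give
\begin{align*}
A^hf(x)&=\int_{S^{d-1}}\int_0^{\ell(x,e)}e\cdot\nabla f(x+se)\,
\frac{(s\vee h)^{-\be}}{\be}\,ds\,de\\
&=-\int_D\nabla f(z)\cdot\nabla\Psi_h(z-x)\,dz .
\end{align*}
So $\int\varphi A^hf\,dx=-\int_D\nabla f\cdot\nabla(\Psi_h*\varphi)\,dz$ for
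$\varphi\in C_c^\infty(D)$. This identity extends to $f\in\mathcal N$, since
dilation and mollification approximate $f$ in both $C(K)$ and $H^1(D)$. By the
definition of $\mathcal N$, $A^hf=\Psi_h*(\1_D\Delta f)$ almost everywhere in
$D$. Both sides are continuous on $K$, so they agree there. As $h\downarrow0$,
$\Psi_h$ increases to the locally integrable kernel
$|z|^{2-d-\be}/(\be(d+\be-2))$. This proves (i).

(ii) By (i), $(A,\mathcal N)$ inherits the positive maximum principle from
$A^h$. So does $B=V\Delta$. In particular $B$ is closable. Let $\mathcal D$ be
the domain of its closure, with the graph norm. We first show that
$B:\mathcal D\to C(K)$ is Fredholm of index zero.

Let $f\in\mathcal N$ have its maximum at $x_+$ and its minimum at $x_-$. Keeping
only the uninterrupted jumps, we get, with $c=(\operatorname{diam}D)^{-d-\be_1}$,
\[
Bf(x_-)-Bf(x_+)\ge c\int_D(f-f(x_-))\,dz+c\int_D(f(x_+)-f)\,dz=c|D|\osc f .
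\]
Hence the kernel of $B$ on $\mathcal D$ consists of the constants, and its range
is closed.

A signed measure $\mu$ on $K$ annihilates this range if and only if $V\mu$
equals a constant $\gamma$ almost everywhere in $D$. In that case let
$\mu_\pm$ be the positive and negative parts of $\mu-\gamma\pi$. Then
$V\mu_+=V\mu_-$ almost everywhere in $D$. By fine continuity and regularity the
equality holds on $K$, and by applying $\mathcal H$ it holds on $\R^d$. So
$\mu=\gamma\pi$. Thus the annihilator is spanned by $\pi$, and the index is zero.

Next, for $\sigma\in C(K)$ and $z\in\R^d$,
\[
|V\sigma(z)|=|\mathcal HV\sigma(z)|\le V\pi(z)\sup_K|V\sigma|
\le C(1+|z|)^{2-\be_1-d}\sup_K|V\sigma| .
\]
For $j\ge2$ the Riesz composition formula gives
$V_j\sigma=c_j|\cdot|^{\be_1-\be_j-d}*V\sigma$. The displayed bound makes this
integral converge uniformly at infinity, because $2-\be_j<d$. So the functions
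$V_j\sigma$ with $\sup_K|V\sigma|\le1$ are bounded and equicontinuous on $K$, and
$V_j\Delta$ extends to a compact operator $\mathcal D\to C(K)$.

Consequently $A$ extends to a compact perturbation of $a_1B$ on $\mathcal D$,
and it is Fredholm of index zero. The same is then true of $\la-A$ for small
$\la>0$. The inequality $\|(\la-A)f\|\ge\la\|f\|$ extends from $\mathcal N$ to
$\mathcal D$, so $\la-A$ is injective and therefore onto. Thus
$(\la-A)\mathcal N$ is dense, and the Hille--Yosida theorem applies. The
semigroup is conservative because $A1=0$. Convergence of contraction generators
on a core implies convergence of the semigroups \cite[Theorem 1.6.1]{EK}.

(iii) A probability measure $\mu$ is invariant if and only if
$\int a_1Bf\,d\mu=0$ for all $f$ in the core $\mathcal N$. By the above, this
means that $a_1\mu$ is a multiple of $\pi$.
\end{proof}

For example, by M.~Riesz's formula for the equilibrium measure \cite{La}, the
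interrupted isotropic $\be$-stable process in the unit ball has stationary
density proportional to $(1-|x|^2)^{\be/2-1}$. For an interval this density was
obtained in \cite{DHH}.

\begin{remark}
The formal adjoint of $V\Delta$, the Neumann Laplacian applied to a Riesz
potential, was proposed in \cite{BCFG} as a fractional Laplacian for bounded
domains and studied there in $L^2$. Formula \eqref{eqfactor} identifies it, in
convex domains, as the forward operator of the interrupted stable process.
\end{remark}

\subsection{Two counterexamples in a quadrant}

One would like to remove (A3) from Theorem \ref{thmain}, or to extend that
theorem to all elliptic kernels of order below two. Neither is possible. Let
$K=\{x\in\R^2:|x_2|\le x_1\}$. Let $q\ge0$, $q\not\equiv0$, be a smooth function
on the unit circle, even in $e_2$, with compact support in $\{0<e_1<|e_2|\}$.

\begin{prop}\label{propex}
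(i) Let $\be\in(0,1)$ and $\nu(y)=q(y/|y|)|y|^{-2-\be}\exp(-|y|)$. This kernel
satisfies (A1), (A2) and the hypotheses of \cite[Theorem 4.4]{Ko15}. The
martingale problem for $(A,C_c^1(K))$ has more than one solution starting at $0$.

(ii) Let $\be\in(1,2)$ and $\nu(y)=(q(y/|y|)+\ep)|y|^{-2-\be}$ with $\ep>0$
small. Put
\[
\tilde Af(x)=\int[f(R(x,y))-f(x)-y\cdot\nabla f(x)]\,\nu(y)\,dy,\qquad x\in D,
\]
and let $f(x)=1-\exp(-x_1)$. There is no c\`adl\`ag process in $K$ that starts
at $0$, spends zero time on $\pa D$, and makes
$f(X_t)-\int_0^t\tilde Af(X_s)\,ds$ a local martingale.
\end{prop}

\begin{proof}
(i) The hypotheses hold because $\nu$ is independent of $x$, is even in $y_2$,
has a finite first moment, and $|y_2/y_1|$ is bounded on its support. Every jump
from $0$ points out of $K$. So $Af(0)=0$ for all $f$, and $X\equiv0$ is a
solution.

Let $X^n$ be the Markov jump process with bounded generator $A^{1/n}$, started
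at $(1/n,0)$. Its first coordinate never decreases. From a point $x$, a jump
with $x_1<|y|<2x_1$ and $x_2y_2\le0$ travels a distance at least $x_1$, so it
increases the first coordinate by at least $cx_1$. For $x_1\le1/2$ these jumps
have total rate at least $cx_1^{-\be}$. Hence $\phi=\min(x_1,1)^\be$ satisfies
$A^{1/n}\phi\ge c\1_{1/n\le x_1<1/2}$, and Dynkin's formula gives
\[
\E\int_0^\infty\1_{\{x_1<1/2\}}(X^n_t)\,dt\le1/c .
\]
The increments of all $X^n$ are dominated by those of the subordinator with
jumps $|y|$ at rate $\nu(y)\,dy$, so their laws are tight. For $f\in C^1_c(K)$
we have $A^{1/n}f\to Af\in C_b(K)$ uniformly. Any limit point therefore solves
the martingale problem from $0$. By Fatou's lemma it satisfies the displayed
bound, so it does not stay at $0$.

(ii) Let $\de(x)$ be the distance to $\pa D$. Integration along rays gives
\[
\tilde Ax_1=-\frac{1}{\be(\be-1)}\int_{S^1}e_1\,\ell(x,e)^{1-\be}(q(e)+\ep)\,de .
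\]
We always have $\ell\ge\de$, and $\ell\le C\de$ on the half of the support of
$q$ that points towards the nearer side. So
$\tilde Ax_1\le-(c-C\ep)\de^{1-\be}<0$ for small $\ep$. By concavity,
$\tilde Af\le\exp(-x_1)\tilde Ax_1<0$. Thus $f(X_t)$ would be a nonnegative
local supermartingale starting at zero. Then $X$ would remain at
$0\in\pa D$ forever, a contradiction.
\end{proof}

We leave open the case of symmetric anisotropic kernels of order at least one,
and that of non-convex domains.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lemR}]
Write $R_n(x_n,y)=x_n+t_ny$ and $R(x,y)=x+ty$. Limits of points of $K_n$ lie in
$K$, so $\limsup t_n\le t$. Exclude those $y$ that lie on the boundary of the
tangent cone of $K$ at $x$; this is a null set. If $t>0$, then $y$ is interior
to that cone, and by convexity $x+sy$ is interior to $K$ for $0<s<t$. A
neighbourhood of such a point lies in $K_n$ for large $n$. Hence
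$\liminf t_n\ge t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemstab}]
Let $u(z)\le u(x)+m|z-x|$ in $\bar B_h(x)$, and let $x_n$ maximize
$u_n-(m+1)|\cdot-x|$ over $K_n\cap\bar B_h(x)$. Then $x_n\to x$, and
$u_n(z)-u_n(x_n)\le(m+1)|z-x_n|$ in that ball. For $\de<h/2$ and large $n$,
\[
g_n(x_n)\le(m+1)\int_{|y|\le\de}|y|\,\nu_n(x_n,y)\,dy+A_n^\de u_n(x_n).
\]
On the annulus $\de<|y|<1/\de$ the increments of $u_n$ converge boundedly almost
everywhere, by Lemma \ref{lemR}. The kernels converge weakly there, and so are
uniformly integrable. Hence the integrals over the annulus converge. Letting
$n\to\infty$ and then $\de\to0$ gives $g(x)\le Au(x)$. Lower points are treated
in the same way.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFG} R. Bailo, J. A. Carrillo, S. Fronzoni, D. G\'omez-Castro.
A finite-volume scheme for fractional diffusion on bounded domains.
arXiv:2309.08283.

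\bibitem{BCGJ} G. Barles, E. Chasseigne, C. Georgelin, E. R. Jakobsen.
On Neumann type problems for nonlocal equations set in a half space.
Trans. Amer. Math. Soc. 366 (2014); arXiv:1112.0476.

\bibitem{BGJ} G. Barles, C. Georgelin, E. R. Jakobsen. On Neumann and oblique
derivatives boundary conditions for nonlocal elliptic equations.
J. Differential Equations 256 (2014); arXiv:1302.5568.

\bibitem{BP} R. F. Bass, E. Pardoux. Uniqueness for diffusions with piecewise
constant coefficients. Probab. Theory Related Fields 76 (1987).

\bibitem{BG} R. M. Blumenthal, R. K. Getoor. Markov Processes and Potential
Theory. Academic Press, 1968.

\bibitem{CK} C. Costantini, T. G. Kurtz. Viscosity methods giving uniqueness
for martingale problems. Electron. J. Probab. 20 (2015); arXiv:1406.6650.

\bibitem{DHH} S. I. Denisov, W. Horsthemke, P. H\"anggi. Steady-state L\'evy
flights in a confined domain. Phys. Rev. E 77 (2008); arXiv:0804.1301.

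\bibitem{EK} S. N. Ethier, T. G. Kurtz. Markov Processes: Characterization and
Convergence. Wiley, 1986.

\bibitem{Gh} D. Ghilli. On Neumann problems for nonlocal Hamilton--Jacobi
equations with dominating gradient terms. arXiv:1601.04308.

\bibitem{HK} M. E. Hern\'andez-Hern\'andez, V. N. Kolokoltsov. On the solution
of two-sided fractional ordinary differential equations of Caputo type.
Fract. Calc. Appl. Anal. 19 (2016); arXiv:1701.04912.

\bibitem{HKT} M. E. Hern\'andez-Hern\'andez, V. N. Kolokoltsov, L. Toniazzi.
Generalised fractional evolution equations of Caputo type. arXiv:1706.00319.

\bibitem{Ko15} V. N. Kolokoltsov. On fully mixed and multidimensional
extensions of the Caputo and Riemann--Liouville derivatives, related Markov
processes and fractional differential equations.
Fract. Calc. Appl. Anal. 18 (2015); arXiv:1501.03925.

\bibitem{Ko19} V. N. Kolokoltsov. The probabilistic point of view on the
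generalized fractional partial differential equations.
Fract. Calc. Appl. Anal. 22 (2019).

\bibitem{La} N. S. Landkof. Foundations of Modern Potential Theory.
Springer, 1972.

\bibitem{Ni} R. Nittka. Regularity of solutions of linear second order elliptic
and parabolic boundary value problems on Lipschitz domains.
J. Differential Equations 251 (2011).

\bibitem{RS16} X. Ros-Oton, J. Serra. Regularity theory for general stable
operators. J. Differential Equations 260 (2016).

\bibitem{RS19} X. Ros-Oton, J. Serra. The boundary Harnack principle for
nonlocal elliptic operators in non-divergence form.
Potential Anal. 51 (2019); arXiv:1610.05666.

\bibitem{Si} L. Silvestre. H\"older estimates for solutions of
integro-differential equations like the fractional Laplace.
Indiana Univ. Math. J. 55 (2006).

\bibitem{TW} L. M. Taylor, R. J. Williams. Existence and uniqueness of
semimartingale reflecting Brownian motions in an orthant.
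Probab. Theory Related Fields 96 (1993).

\end{thebibliography}
\end{document}
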